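\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The transverse measures selected by Schatten harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalopoulos and Uhlenbeck proved that the energy densities of $p$-Schatten harmonic maps between closed hyperbolic surfaces converge, along subsequences $p\to\infty$, to transverse measures on Thurston's canonical lamination. They conjectured that the limit is unique. We compute the densities asymptotically, for every lamination and without passing to a subsequence, by a finite dimensional convex problem on a train track. We deduce the optimal form of uniqueness. In genus $g$ any two limits agree up to the factor $e^{36(g-1)}$, and for large $g$ there are two limits which differ by a factor $e^{cg}$.
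\end{abstract}

\section{Introduction}

Thurston \cite{Thu} compared two hyperbolic structures by the least Lipschitz constant of a map between them, and found that this constant is attained along a geodesic lamination. Gu\'eritaud and Kassel \cite{GK} extended the theory to arbitrary homotopy classes. Throughout the paper $M$ and $N$ are closed oriented hyperbolic surfaces and $g$ is the genus of $M$. We fix a homotopy class of maps $M\to N$ with best Lipschitz constant $L>1$. Its \emph{canonical lamination} $\lambda$ is the intersection of the maximal stretch loci of the $L$-Lipschitz maps in the class.

Daskalopoulos and Uhlenbeck approach $\lambda$ through analysis. After treating maps to the circle in \cite{DU1}, they study in \cite{DU2} the minimizers $u_p$ of
\[
J_p(u)=\int_M\Tr Q(du)^p=\int_M (s_1^p+s_2^p),
\]
where $s_1\ge s_2$ are the singular values of $du$. The main theorem of \cite{DU3} concerns the probability densities
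\[
|S_{p-1}|=\Tr Q(du_p)^p/J_p(u_p).
\]
It says that every sequence $p\to\infty$ has a subsequence along which they converge weakly to a transverse measure $|S|$ on $\lambda$, possibly not of full support. (Transverse measures are regarded as measures on $M$, by multiplying with arc length.) We call any such $|S|$ a \emph{limit measure}. The authors of \cite{DU3} conjecture that there is only one, and report a proof when $\lambda$ consists of closed geodesics; see also \cite{Bac}.

The purpose of this paper is to find the limit measures for every $\lambda$. Put
\[
T=\tfrac12\log p-2\log\log p .
\]
Fill each spike of $M\setminus\lambda$ from the place where its width is about $e^{-T}$, and collapse transversally. This gives a metric train track $\tau=\tau_p$, defined precisely in Section~\ref{s:tracks}. A closed train path $\gamma$ has a length $l_\tau(\gamma)$ in the track and a geodesic length $l_M(\gamma)\ge l_\tau(\gamma)$. Call a bounded measurable function $\sigma$ on $\tau$ \emph{admissible} if
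\begin{equation}\label{adm}
\int_\gamma\sigma\ \ge\ -p\,\big(l_M(\gamma)-l_\tau(\gamma)\big)\quad\text{for every closed train path }\gamma ,
\end{equation}
and set
\[
Z_p=\min\Big\{\int_\tau e^\sigma:\ \sigma\text{ admissible}\Big\}.
\]
The minimizer $\theta$ is unique and has a constant value $\theta_b$ on each branch $b$. Each branch has two sides $I_b^\pm$, which are segments of leaves, and each side has a thin collar in $M\setminus\lambda$. Let $r$ be the distance to $\lambda$. Define
\[
\mu_p=\frac1{2Z_p}\sum_{b,\pm}e^{\theta_b}\,ds|_{I_b^\pm},\qquad
\rho_p=\frac1{Z_p}\sqrt{\frac p{2\pi}}\;e^{\theta-pr^2/2},
\]
where $\rho_p$ is set equal to zero off the collars.

\begin{theorem}\label{main}
As $p\to\infty$,
\[
J_p(u_p)=(1+o(1))\sqrt{\frac{2\pi}p}\;L^pZ_p
\qquad\text{and}\qquad
\int_M\big|\,|S_{p-1}|-\rho_p\big|\to0 .
\]
In particular $|S_{p-1}|-\mu_p\to0$ weakly. The limit measures are exactly the accumulation points of $\mu_p$, and they are transverse measures. If $\lambda$ is a union of closed geodesics then $Z_p=l_M(\lambda)$. Otherwise $Z_p\asymp\log p$.
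\end{theorem}

Thus the limit measures depend on $N$ only through $\lambda$. The next theorem shows that the conjecture is true up to a constant depending only on the genus. An \emph{isolated closed leaf} is a closed leaf which is a connected component of $\lambda$.

\begin{theorem}\label{upto}
Suppose $\lambda$ is not a union of closed geodesics, and let $|S|$ be a limit measure. Then $|S|$ vanishes on the isolated closed leaves, and
\[
|S|\ \ge\ e^{-36(g-1)}\mu
\]
for every transverse probability measure $\mu$ on $\lambda$ which vanishes on these leaves. In particular, any two limit measures satisfy $|S|\ge e^{-36(g-1)}|S'|$.
\end{theorem}

So all limit measures lie in one measure class. Their support is the union of all minimal sublaminations other than the isolated closed leaves. The factor cannot be removed, and its order of growth cannot be improved:

\begin{theorem}\label{sharp}
There is an absolute constant $c>0$ with the following property. For every large $g$ there are $M$, $N$ of genus $g$, a closed leaf $\alpha_*$ of the canonical lamination of the identity class, and two limit measures with
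\[
|S|(\alpha_*)\ \ge\ e^{cg}\,|S'|(\alpha_*)>0 .
\]
\end{theorem}

By \cite[Theorems 1.4 and 1.6]{DU3}, the Lie algebra valued measure $dw$ and its infinitesimal earthquake are determined by $|S|$, so these results describe them too.

The paper is arranged as follows. Section~\ref{s:prelim} contains the geometry near $\lambda$. In Section~\ref{s:upper} we turn $\theta$ into a comparison map, which bounds $J_p(u_p)$ from above. In Section~\ref{s:lower} we extract admissible functions from $u_p$ and prove Theorem~\ref{main}. Section~\ref{s:unique} contains the proofs of Theorems~\ref{upto} and~\ref{sharp}.

Several ideas come from elsewhere. Collapsing a surface to a graph by nearest point projection is used for Lipschitz maps in \cite{FLM}. The potential of Section~\ref{s:upper} is Ma\~n\'e's action potential \cite{Man}, and exponential functionals appear in weak KAM theory in \cite{Ev}. The proof of Theorem~\ref{upto} adapts a device for counting ergodic measures of systems of linear complexity \cite{Bos}. Lenzhen \cite{Len} used tori and continued fractions to construct divergent Teichm\"uller rays, and our example has the same ingredients.

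We do not address the uniqueness of the limiting map $u=\lim u_p$. We also do not determine the best constant in the exponent, and the laminations in Theorem~\ref{sharp} are not minimal.

\section{Preliminaries}\label{s:prelim}

In this section we construct a closed 1-form near $\lambda$, the train tracks, and a family of maps which slide along the leaves. Until Section~\ref{s:unique}, constants $C$, $c$ depend only on $M$, $N$ and the homotopy class.

\subsection{Two tools}
Let $\Lip_xF$ be the infimum of the Lipschitz constants of $F$ on neighborhoods of $x$. It is upper semicontinuous in $x$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.6]{GK}}]\label{GK}
$(i)$ There is an $L$-Lipschitz map $f$ in the homotopy class with $\Lip_xf<L$ for all $x\notin\lambda$. Its lift multiplies distances along each leaf by $L$.

$(ii)$ An equivariant $L$-Lipschitz map from a nonempty invariant subset of $\tilde M$ to $\tilde N$ extends to an equivariant $L$-Lipschitz map on $\tilde M$.
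\end{theorem}

We also use the standard \emph{shadowing lemma}. Consider a bi-infinite chain of oriented geodesic segments in $\mathbb H^2$ of length at least $c$. Suppose the final unit vector of each is within a small $\varepsilon$ of the initial vector of the next. Then all unit vectors of the chain are within $C\varepsilon$ of those of a unique geodesic, its \emph{axis}. A point at distance at least $R$ from both ends of its segment is within $C\varepsilon e^{-R}$ of the axis. We write $P$ for the arc length coordinate of the nearest point projection to the axis.

\subsection{The form $\omega$}
The lamination has zero area, finitely many components and a Lipschitz line field. The completion of $M\setminus\lambda$ is the union of a compact set and $k\le12g-12$ spikes (cf.\ \cite{PH}). Each spike is a region $\{0\le x\le1,\ y\ge y_0\}$ of the upper half plane. The \emph{height} $h$ of a point of a spike is the value of $\log y$ at the nearest point on its sides:
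\[
h=\tfrac12\log\big(y^2+\min(x,1-x)^2\big).
\]

Fix a small $r_0$ and let $U_0=\{r<r_0\}$. Near a point of $U_0$ the leaves can be oriented coherently in two ways. This defines a double cover $\hat U_0$ with involution $\iota$. Hats denote preimages in it, and \emph{odd} means that $\iota$ changes the sign. A point of $U_0$ has a single nearest point on $\lambda$, denoted by $\pi$, unless it is on the median $x=1/2$ of a spike. There it has two, of equal height.

A map on a small convex set is $C$-Lipschitz if it is so on $\lambda$ and on the closure of each complementary piece. To see this, split a segment at its first and last intersection with $\lambda$. We refer to this as \emph{gluing}.

In a small ball, the region between two leaves consists of leaves and parts of spikes. Consider the unit 1-form which is tangent to the oriented leaves and equals $\pm dy/y$ in the spikes. It is Lipschitz by gluing and closed almost everywhere, so it has a primitive $t$. This function is arc length along the leaves, and takes equal values at equal heights on the two sides of a spike. Replace $t$ by the Lipschitz function $t\circ\pi$. Then $\omega=dt$ is a closed odd 1-form on $\hat U_0$, and almost everywhere
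\begin{equation}\label{omega}
|\omega|=1/\cosh r,\qquad \omega\perp dr .
\end{equation}

\subsection{Train tracks}\label{s:tracks}
Let $T$ be any large number and $\delta=e^{-T-2}$. Choose heights $T_j\in[T,T+1]$, one for each spike, so that the points of the medians at these heights are at mutual distance at least $c$. This is possible for small $c$, because a unit geodesic segment spends time $O(c)$ in a ball of radius $c$. Any such choice will do.

The part of the $j$-th spike of height at least $T_j$ is called \emph{filled}. Let $U$ be the union of $\{r\le\delta\}$ and the filled parts. A \emph{tie} is a component of a level set of $t$ in $U$. The track $\tau$ is the space of ties, with length element $|\omega|$.

\begin{lemma}\label{track}
Ties are arcs of length $O(\delta)$, which meet $\lambda$ in sets of length zero. The graph $\tau$ has a circle for each isolated closed leaf. Otherwise it is trivalent, with $k$ switches. Its branches have length $l_b\ge c$, and its total length is $|\tau|=kT+O(1)$.
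\end{lemma}

\begin{proof}
A short arc of a level set meets $\lambda$ in a null set, since $\lambda$ has zero area and is locally a product. The heights at which the arc crosses a given spike differ by at least a constant, by the lower bound on the injectivity radius. So the widths of the filled spikes that it crosses add up to $O(e^{-T})$.

Below height $T+1$ the half-width of a spike exceeds $\delta$. The unfilled part of $U\setminus\lambda$ is therefore a disjoint union of \emph{collars} $\{0<r\le\delta\}$, with metric $dr^2+\cosh^2r\,dt^2$. Ties end in collars, so they have length $O(\delta)$. They branch only at the $k$ heights $T_j$, and the lower bound on $l_b$ follows from the choice of these heights and from the injectivity radius. Finally, the leaf segments which carry the collars have total length $2\sum T_j+O(1)$, and they cover $\tau$ twice.
\end{proof}

The two leaf segments which carry the collars over $b$ are its sides $I_b^\pm$. The projection $U\to\tau$ is a homotopy equivalence, and we pull back functions by it without comment. The graph $\hat\tau$ is directed by $\omega$, and its components correspond to those of $\hat\lambda$. \emph{Train paths} are the images of directed paths. Leaves project isometrically to train paths.

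\subsection{Sliding along the leaves}
The map $f$ sends the sides of a spike to geodesics traversed at speed $L$. Points of equal height go to points whose distance tends to zero. In suitable half plane coordinates on $\tilde N$, the images of the sides are therefore $(0,e^{Lh})$ and $(A,e^{Lh})$ for some $A\in\mathbb R$.

Fix a smooth $\chi_0$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. On $U_0$ define
\[
F_0=\big(A\chi_0(x),e^{Lh}\big)\ \text{ in the spikes},\qquad F_0=f\circ\pi\ \text{ elsewhere}.
\]
Let $V$ be the unit vector at $F_0$ which is vertical in the spikes and tangent to the image of the nearest leaf elsewhere, directed by $\omega$. It is Lipschitz on $\hat\lambda$ because $f$ is. By gluing, $F_0$ and $V$ are Lipschitz on $\hat U_0$. For an odd Lipschitz function $\psi$ with $|\psi|\le1$, the map $F_\psi=\exp(L\psi V)$ descends to $U_0$.

\begin{lemma}\label{model}
If $r_0$ is small, then almost everywhere on $U_0$ we have $s_2(F_\psi)\le L/2$ and
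\begin{equation}\label{s1}
\frac{s_1(F_\psi)^2}{L^2}\le\max\Big\{\frac34,\ |\omega+d\psi|^2+Cr^{2L-2}\big(r^2+|d\psi|^2\big)\Big\}.
\end{equation}
For some $r_1>0$, the restriction of $F_0$ to $\{r\le r_1\}$ extends to an $L$-Lipschitz map $M\to N$ in the homotopy class.
\end{lemma}

\begin{proof}
Put $\zeta=\omega+d\psi$. The pullback of the metric is $L^2(\zeta^2+\beta^2)$. Here $\beta=0$ outside the middle thirds of the spikes. In a middle third, with $\omega=dh$, we have $\beta=L^{-1}A\chi_0'e^{-L(h+\psi)}dx$. There $r\asymp1/y$, $|dx|=y$ and $\langle dh,dx\rangle=O(1)$. Hence
\[
|\beta|\le Cr^{L-1}\le\tfrac12,\qquad |\langle\omega,\beta\rangle|\le Cr^L .
\]
This bounds $s_2$. The top eigenvalue of the Gram matrix of $\zeta,\beta$ is at most $3/4$ if $|\zeta|^2\le1/2$, and at most $|\zeta|^2+4\langle\zeta,\beta\rangle^2$ otherwise. This gives \eqref{s1}. By \eqref{omega} and $L>1$, it follows that
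\begin{equation}\label{F0}
s_1(F_0)^2\le L^2(1-r^2/2)\quad\text{on }U_0 .
\end{equation}

Let $z,z'\in\tilde M$ have $r\le r_1<r_0/2$. If the segment between them lies over $U_0$, then $d(F_0z,F_0z')\le Ld(z,z')$ by \eqref{F0}. If not, it contains a segment of length $r_0/2$ in $\{r\ge r_0/2\}$, where $\Lip f\le L-c$. Since $d(F_0,f)\le Cr$,
\[
d(F_0z,F_0z')\le Ld(z,z')-cr_0/2+Cr_1 .
\]
Take $r_1$ small and apply Theorem~\ref{GK}$(ii)$.
\end{proof}

From now on $F_0$ denotes this extension. If $\psi$ is supported in $\{r\le\delta\}$, then $F_\psi$ is defined on all of $M$ and lies in the homotopy class.

\subsection{Lengths and recurrence}
Represent a closed train path $\gamma$ by sides of branches joined by arcs of ties. Its lift is a chain with jumps $O(\delta)$, whose axis covers the closed geodesic of $\gamma$. Let $l_N(\gamma)$ be the geodesic length of the class $f(\gamma)$.

\begin{lemma}\label{length}
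For every closed train path,
\[
l_\tau\le l_M\le(1+C\delta^2)\,l_\tau,\qquad l_N\ge L(1-C\delta^{2L})\,l_\tau .
\]
\end{lemma}

\begin{proof}
The closed geodesic is homotopic to the chain within $U_0$, so $l_\tau=\int\omega\le l_M$. Also $l_M$ is the integral of $dP$ over one period of the chain. The sides contribute at most $l_\tau$. The ties make an angle $\pi/2+O(\delta)$ with $\nabla P$, so each contributes $O(\delta^2)$. There are $O(l_\tau)$ of them.

Along a tie, $F_0$ and $V$ vary only in the filled spikes, by $O(e^{-Lh})$ at a crossing of height $h$. Their total variation is therefore $O(\delta^L)$. So the images of the sides form a chain in $\tilde N$ with jumps $O(\delta^L)$. For its axis, $dP(V)\ge1-C\delta^{2L}$. The images of the ties are orthogonal to $V$, so each contributes $O(\delta^{2L})$ to $l_N=\int dP$.
\end{proof}

The next lemma is a form of the chain recurrence of $\lambda$ (cf.\ \cite{Thu,GK}).

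\begin{lemma}\label{rec}
Each component of $\hat\tau$ is strongly connected.
\end{lemma}

\begin{proof}
Suppose an edge $b$ lies on no directed cycle. Let $\varphi_0$ be $-1$ at the vertices which can be reached from the head of $b$, zero at the others, and affine on edges. The odd function $\varphi=\varphi_0-\varphi_0\circ\iota$ has $\varphi'\le0$, and $\varphi'<0$ on $b$.

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$. Put $\psi=\varepsilon\chi\varphi$. By \eqref{omega} and \eqref{s1}, for small $\varepsilon$ we have on $\{r\le\delta\}$
\[
s_1(F_\psi)^2/L^2\le\max\big\{\tfrac34,\ 1-\tfrac12r^2-\tfrac12\varepsilon\chi|\varphi'|+O(\varepsilon^2)\chi'^2\big\}.
\]
The last term is absorbed by $r^2/2$, since $r\ge\delta/2$ where $\chi'\ne0$. So $F_\psi$ is $L$-Lipschitz, and its stretch locus misses the points of $\lambda$ over the interior of $b$. This contradicts the definition of $\lambda$.
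\end{proof}

\section{The upper bound}\label{s:upper}

In Section~\ref{s:convex} we study the convex problem. In Section~\ref{s:pot} we turn its solution into a potential, and in Section~\ref{s:map} into a map. From now on $T=\frac12\log p-2\log\log p$, so $\delta\asymp p^{-1/2}T^2$. We assume $k>0$ until the last paragraph of Section~\ref{s:lower}.

\subsection{The convex problem}\label{s:convex}
Let $\tau'$ be a track built with $T+3\log T$ in place of $T$. The natural map $\tau'\to\tau$ is onto and isometric along train paths, and $|\tau'|-|\tau|=O(\log T)$.

\begin{lemma}\label{convex}
$(i)$ The minimizer $\theta$ exists, is unique and is constant on branches. It vanishes on circles. Also $Z_p\le|\tau|$ and $\theta\le\log T+C$.

$(ii)$ Every admissible $\sigma$ satisfies
\[
\int_\tau e^\sigma\ge Z_p+\int_\tau\big(e^{\sigma/2}-e^{\theta/2}\big)^2 .
\]

$(iii)$ If $\gamma$ is the image of a closed train path of length $O(T)$ in $\tau'$, then $\int_\gamma\theta\ge-o(1)$.

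$(iv)$ If $I$ is a leaf segment of length $O(T)$, then $\int_I\theta\ge-\frac2e|\tau|-o(T)$. Consequently $Z_p\ge cT$.
\end{lemma}

\begin{proof}
The admissible functions form a convex set containing $0$. Averaging over branches preserves it and does not increase $\int e^\sigma$. On a sublevel set the branch values are bounded above, and then below, since each branch lies on a closed train path. Strict convexity and $l_b\ge c$ now give $(i)$.

By minimality, $\int e^\theta(\sigma-\theta)\ge0$. Part $(ii)$ follows from the inequality $e^x-1-x\ge(e^{x/2}-1)^2$.

For $(iii)$, Lemma~\ref{length} applied to $\tau'$ gives $p(l_M-l_\tau)=O(1/T)$.

For $(iv)$, close up the image of $I$ in $\hat\tau'$ by an embedded directed path, using Lemma~\ref{rec}. This path covers each point of $\tau'$ at most twice. Since $\theta^+\le e^{\theta-1}$,
\[
\int_{\tau'}\theta^+\le\int_\tau\theta^++O(\log^2T)\le|\tau|/e+o(T).
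\]
Now apply $(iii)$. In particular $\theta_b\ge-C$ on the longest branch, so $Z_p\ge cT$.
\end{proof}

\subsection{The potential}\label{s:pot}
Put $R=(\log T)^2$. If $l_b\ge3R$, the \emph{core} of $b$ is the set of its points at distance at least $R$ from both ends. Shorter branches have no core. The complement of the cores in $\tau$ has length $O(R)$.

Fix $\eta\in(0,1/4)$. In the rest of this section, error terms may depend on $\eta$. Let
\[
\theta^*=\max(\theta,-\log T)+\eta,\qquad\text{so that}\quad|\theta^*|\le\log T+C .
\]
On $U$ put $m_*=1/\cosh r$ over the cores and $m_*=1$ elsewhere. Set $m=(1+\theta^*/p)m_*$. For a path $\gamma$ in $\hat U$ define
\[
\mathcal A(\gamma)=\int_\gamma(m\,ds-\omega),\qquad \mathcal A_*(\gamma)=\int_\gamma(m_*\,ds-\omega).
\]
By \eqref{omega}, $m_*\,ds\ge|\omega|$ along every path. Hence
\begin{equation}\label{split}
\mathcal A(\gamma)\ge\Big(1-\frac{C\log T}p\Big)\mathcal A_*(\gamma)+\frac1p\int_\gamma\theta^*\omega .
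\end{equation}
The form $\theta^*\omega$ is pulled back from a graph, so it is closed.

\begin{lemma}\label{loops}
For large $p$, every loop in $\hat U$ has $\mathcal A\ge0$.
\end{lemma}

\begin{proof}
This is clear for contractible loops, and over circles, where $m\ge1$. Lift any other loop to the universal cover of its component, which lies over a tree. Cut one period into finitely many \emph{pieces}, each going from the tie at one end of an edge $b$ to the tie at the other end.

Let $c\le1$ be a lower bound for the branch lengths. Call a piece \emph{good} if it crosses $b$ forwards and meets no core other than that of $b$. A piece which is not good moves backwards in the tree by at least $c$, so it has $\mathcal A_*\ge c$. By \eqref{split} it has $\mathcal A\ge c/2$.

By Lemma~\ref{rec}, the endpoints of such a piece can be joined in $\hat U$ by $O(1)$ forward sides of branches and arcs of ties. This path consists of good pieces, and has $\mathcal A=O(\delta+T\log T/p)=o(1)$. Substituting it lowers $\mathcal A$. So we may assume that all pieces are good.

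The loop is then homotopic to a closed train path. Lift both to $\tilde M$. Over each core met by the loop, the axis is within $C\delta e^{-R}$ of a leaf. At the points of the loop over that core, the distance to the axis is therefore at least $r-C\delta e^{-R}$. Since $\delta^2e^{-R}=o(1/p)$, we get $|dP|\le(1+o(1/p))m_*$ along the whole loop. Integrating,
\[
\mathcal A_*\ge l_M-l_\tau-o(1/p)\,l_\tau .
\]
Now \eqref{split}, Lemma~\ref{length} and \eqref{adm} give
\[
p\,\mathcal A\ge p(l_M-l_\tau)+\int\theta+(\eta-o(1))\,l_\tau\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{pot}
There is an odd Lipschitz function $\phi$ on $\hat U$ with $|\omega+d\phi|\le m$ almost everywhere, and
\[
|\phi|\le C(r^2+T^2/p)\quad\text{where }r\le\delta .
\]
\end{lemma}

\begin{proof}
Choose a base point on $\hat\lambda$ in each component of $\hat U$. Let $\phi(z)$ be the infimum of $\mathcal A$ over paths from the base point to $z$. By Lemma~\ref{loops} it is finite, and it vanishes at the base point. Along a path from $z$ to $z'$ we have $\phi(z')-\phi(z)\le\mathcal A$. This gives $|\omega+d\phi|\le m$.

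Apply Lemmas~\ref{track} and~\ref{rec} to a track built with $\log p$ in place of $T$. They show that any two points in a component of $\hat\lambda$ are joined by $O(1)$ forward leaf segments of total length $O(T)$ and $O(1)$ arcs of length $O(1/p)$. Such a path has $\mathcal A\le CT\log T/p$. Hence $|\phi|\le CT^2/p$ on $\hat\lambda$.

If $r(z)\le\delta$, let $z_-$ and $z_+$ be the points one unit before and after $\pi(z)$ on its leaf. The segments $z_-z$ and $zz_+$ lie in $\hat U$. Each has length at most $1+Cr^2$ and $\int\omega=1$. So each has $\mathcal A\le C(r^2+\log T/p)$, which bounds $\phi(z)$ on both sides.

Finally replace $\phi$ by $(\phi-\phi\circ\iota)/2$. Both estimates persist, because $\omega$ is odd and $m$ is even.
\end{proof}

\subsection{The comparison map}\label{s:map}

\begin{proposition}\label{upper}
$J_p(u_p)\le\sqrt{2\pi/p}\;L^p\,(Z_p+o(T))$.
\end{proposition}

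\begin{proof}
Let $\delta_1=p^{-1/2}T$. Let $\chi(r)$ be $1$ for $r\le\delta_1$, zero for $r\ge\delta$, and affine in $\log r$ in between. Put $a=(1-\eta)\chi$ and $\psi=a\phi$. Then $d\psi=a\,d\phi+\xi$, where $\xi=\phi\,da$ is orthogonal to $\omega$. By Lemma~\ref{pot}, $|\xi|\le Cr/\log T$. We have
\begin{align*}
|\omega+d\psi|^2={}&(1-a)|\omega|^2+a|\omega+d\phi|^2\\
&-a(1-a)|d\phi|^2+2a\langle d\phi,\xi\rangle+|\xi|^2 .
\end{align*}
Since $1-a\ge\eta$, the second line is at most $-\frac12a\eta|d\phi|^2+o(1)r^2$. The negative term absorbs the multiple of $|d\phi|^2$ that arises from the error in \eqref{s1}. So on $\{r\le\delta\}$,
\begin{equation}\label{s1psi}
s_1(F_\psi)^2/L^2\le\max\big\{\tfrac34,\ (1-a)|\omega|^2+am^2+o(1)r^2\big\}.
\end{equation}

Let $H$ be the geodesic interpolation $(1-\eta)F_\psi+\eta f$. By convexity of the distance, $|dH(v)|\le(1-\eta)|dF_\psi(v)|+\eta|df(v)|$ for every vector $v$. On $\{r\ge r_1\}$ this bounds $s_1(H)$ by a constant less than $L$. On $\{r\le r_1\}$ it gives $s_2(H)\le(1+\eta)L/2$ and
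\[
(s_1(H)/L)^p\le\exp\Big((1-\eta)\frac p2\big(s_1(F_\psi)^2/L^2-1\big)\Big).
\]
By \eqref{F0} and \eqref{s1psi}, the right side is at most $e^{-c\eta T^2}=o(1/p)$ on $\{\delta_1\le r\le r_1\}$. On $\{r\le\delta_1\}$, up to an exponentially small term, it is at most
\begin{align*}
&\exp\big((1-\eta)^2\theta^*-(1-\eta-o(1))pr^2/2+o(1)\big)&&\text{over the cores},\\
&CT^{1-\eta}\exp(-\eta pr^2/4)&&\text{everywhere}.
\end{align*}

The collars off the cores contribute $O(RT^{1-\eta}p^{-1/2})$ to the integral. The filled spikes contribute
\[
O(T^{1-\eta})\int_T^\infty\min(e^{-h},p^{-1/2})\,dh=O(T^{1-\eta}p^{-1/2}\log T).
\]
Both are $o(Tp^{-1/2})$. The collars over the cores contribute at most
\[
(1+o(1))(1-\eta)^{-1/2}\sqrt{2\pi/p}\int_\tau e^{(1-\eta)^2\theta^*}.
\]
By convexity the last integral is at most $\int e^{\theta^*}+2\eta|\tau|$, and $\int e^{\theta^*}\le e^\eta(Z_p+|\tau|/T)$. Therefore
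\[
J_p(u_p)\le J_p(H)\le\sqrt{2\pi/p}\;L^p\big(Z_p+C\eta T+o(T)\big),
\]
with $C$ independent of $\eta$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\section{The lower bound}\label{s:lower}

We first show that $u_p$ is nearly $L$-Lipschitz at unit scale. We then read off admissible functions from the collars. Write $u$ for the lift of $u_p$, and put $E=(s_1(u_p)/L)^p$. By Proposition~\ref{upper},
\begin{equation}\label{energy}
\int_ME\le CTp^{-1/2}.
\end{equation}

\subsection{An estimate at unit scale}

\begin{lemma}\label{morrey}
Let $\Theta=\log T+C$ with $C$ large. If $d(z,z')\ge1$, then
\[
d(uz,uz')\le L(1+\Theta/p)\,d(z,z').
\]
\end{lemma}

\begin{proof}
By subdividing, assume $D=d(z,z')\le2$. Take Fermi coordinates $(t,s)$ along the segment, and put $w(t)=\min(t,D-t)$. The curves $s=a\,w(t)$, for $|a|\le p^{-1/2}$, join $z$ to $z'$ with speed at most $1+C/p$. The map $u$ is continuous, and absolutely continuous along almost all of them.

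Let brackets denote the mean over $(t,a)$. By H\"older's inequality,
\[
\frac{d(uz,uz')}{LD(1+C/p)}\le\langle E^{1/p}\rangle\le\langle Ew\rangle^{1/p}\langle w^{-1/(p-1)}\rangle^{1-1/p}.
\]
The last factor is at most $1+C/p$. Since $ds=w\,da$, \eqref{energy} gives $\langle Ew\rangle\le CT$.
\end{proof}

\subsection{Admissible functions from the minimizer}
Put $r_p=(\log T/p)^{1/2}$, and let $\Omega$ be the part of the collars over the cores where $r<r_p$. For one such strip, of length $l\ge R$, define $\vartheta\in[-\infty,\infty)$ by
\[
e^\vartheta=\operatorname*{ess\,inf}_{0<r<r_p}\ e^{pr^2/2}\Big(\frac1l\int_0^lE(t,r)^{1/p}\,dt\Big)^p .
\]
Set $G=e^{\vartheta-pr^2/2}$ on the strip. For $X\ge0$ and $p\ge2$,
\[
X\ge1+p(X^{1/p}-1)+(\sqrt X-1)^2 ,
\]
because $p(X^{1/p}-1)$ decreases with $p$. If $G>0$, apply this to $X=E/G$, noting that $X^{1/p}$ has mean at least $1$ in $t$. In all cases, for almost every $r$,
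\begin{equation}\label{jensen}
\int_0^lE\,dt\ge\int_0^l\big(G+(\sqrt E-\sqrt G)^2\big)\,dt .
\end{equation}
With \eqref{energy} this gives $le^\vartheta\le CT$, so $\vartheta\le\Theta$.

The two sides of the branches give two functions $\vartheta^\pm$ on the cores. Put $e^{\vartheta^\pm}=0$ off the cores. Define
\[
\sigma^\pm=\max(\vartheta^\pm,-\Theta)+\varepsilon_p\ \text{ on the cores},\qquad\sigma^\pm=\Theta+\varepsilon_p\ \text{ elsewhere}.
\]

\begin{lemma}\label{extract}
For suitable $\varepsilon_p\to0$, both $\sigma^+$ and $\sigma^-$ are admissible.
\end{lemma}

\begin{proof}
Fix a sign and a closed train path $\gamma$. Lift the chain formed with the sides of that sign. Consider a core crossed by it, and put $\vartheta'=\max(\vartheta,-\Theta)$.

Choose $r<r_p$ which nearly attains the infimum and along which $u$ is absolutely continuous. Let $z,z'$ be the ends of the corresponding curve in the strip. Since $\cosh r\le e^{r^2/2}$,
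\[
d(uz,uz')\le L\big(l+l\vartheta'/p+o(1/p)\big).
\]
The points $z,z'$ are within $r_p+C\delta e^{-R}\le2r_p$ of the axis, and $d(z,z')\ge l$. So $P(z')-P(z)\ge l-Cr_p^2$.

Let $z_-,z_+$ be the points of the axis with coordinates $P(z)-1$ and $P(z')+1$. The distances $d(z_-,z)$ and $d(z',z_+)$ lie in $[1,1+Cr_p^2]$. Apply Lemma~\ref{morrey} to these two pairs. We obtain
\[
d(uz_-,uz_+)\le L\big(d(z_-,z_+)+(l\vartheta'+C\Theta)/p\big).
\]
The segments of the axis between consecutive segments $z_-z_+$ have length at least $1$, so Lemma~\ref{morrey} applies to them as well. Sum over a period:
\[
p\,(l_N/L-l_M)\le\sum(l\vartheta'+C\Theta)+\Theta\Big(l_M-\sum l\Big).
\]
The sums run over the cores crossed. If there are none, the inequality holds because $l_N\le Ll_M$.

Now use Lemma~\ref{length}. It gives
\[
p\,(l_\tau-l_M)\le\int_\gamma(\sigma^\pm-\varepsilon_p)+C\big(\Theta/R+\Theta\delta^2+p\delta^{2L}\big)\,l_\tau .
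\]
The coefficient of $l_\tau$ on the right is independent of $\gamma$, and tends to zero because $L>1$. Take it as $\varepsilon_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\eta=(\log T)^{-1/2}$. The functions $\bar\sigma^\pm=(1-\eta)\sigma^\pm$ are admissible, since $0$ is. Off the cores, the integral of $e^{\bar\sigma^\pm}$ is $O(RT^{1-\eta})=o(T)$. On the cores, convexity gives $e^{\bar\sigma^\pm}\le e^{\varepsilon_p}(e^{\vartheta^\pm}+e^{-\Theta}+\eta)$. Hence
\begin{equation}\label{pos}
\int_\tau\big(e^{\bar\sigma^\pm}-e^{\vartheta^\pm}\big)^+=o(T).
\end{equation}
Proposition~\ref{upper}, \eqref{jensen}, \eqref{pos} and admissibility now give
\begin{align*}
Z_p+o(T)&\ge\sqrt{\frac p{2\pi}}\,L^{-p}J_p(u_p)\ge\sqrt{\frac p{2\pi}}\int_\Omega E
\ge\frac12\sum_\pm\int_\tau e^{\vartheta^\pm}-o(T)\\
&\ge\frac12\sum_\pm\int_\tau e^{\bar\sigma^\pm}-o(T)\ge Z_p-o(T).
\end{align*}
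Since $Z_p\asymp T$, this proves the formula for $J_p(u_p)$. It also shows that each inequality is an equality up to $o(T)$. We use the remainders.

Extend $G$ by zero off $\Omega$. The second and third inequalities, with \eqref{jensen} and Cauchy--Schwarz, give
\[
\sqrt p\int_M\big|L^{-p}\Tr Q(du_p)^p-G\big|=o(T).
\]
The fourth, with \eqref{pos}, gives $\int_\tau|e^{\vartheta^\pm}-e^{\bar\sigma^\pm}|=o(T)$. The fifth, with Lemma~\ref{convex}$(ii)$ and Cauchy--Schwarz, gives $\int_\tau|e^{\bar\sigma^\pm}-e^\theta|=o(T)$. The Gaussian has a vanishing proportion of its mass in $r>r_p$. Together these facts prove $\int_M|\,|S_{p-1}|-\rho_p|\to0$. Clearly $\rho_p-\mu_p\to0$ weakly.

The estimates also show that $e^\theta$ has integral $o(T)$ off the cores. Each branch has length at least $c$ off its core, so $e^{\theta_b}=o(T)$ for all $b$. Moving the $O(1)$ segments $I_b^\pm$ a bounded distance along their leaves therefore changes $\mu_p$ by $o(1)$. So the limits are transverse measures.

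It remains to consider $k=0$. Then $\theta=0$ and $Z_p=l_M(\lambda)$. Near $\lambda$ we have $s_1(F_0)=L/\cosh r$, and the maps $(1-\eta)F_0+\eta f$ give the upper bound with error $o(1)$ in place of $o(T)$. A closed curve equidistant from a leaf of length $l$ has image of length at least $Ll$. So \eqref{jensen} holds on the collars with $G=e^{-pr^2/2}$, and we conclude as above.\qed

\section{Uniqueness up to a constant}\label{s:unique}

In Section~\ref{s:erg} we show that every ergodic measure is followed by a spike, and deduce Theorem~\ref{upto}. The rest of the section proves Theorem~\ref{sharp}.

\subsection{Proof of Theorem~\ref{upto}}\label{s:erg}
An isolated closed leaf has $\theta=0$, so its $\mu_p$-mass is $O(1/T)$. By ergodic decomposition it suffices to prove the inequality when $\mu$ is the projection of an ergodic measure for the flow along $\hat\lambda$, and is not carried by an isolated closed leaf.

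Take a leaf $z(t)$ which is generic for this measure in both directions. For continuous $\varphi\ge0$,
\begin{equation}\label{birk}
\int_{t_1}^{t_2}\varphi(z(t))\,dt=(t_2-t_1)\,\mu(\varphi)+o(T)
\end{equation}
uniformly for $t_1,t_2=O(T)$. The leaf does not lie over a circle of $\tau$, so it reaches the tie of a switch within time $|\tau|$. That tie contains the point of height $T_j$ on a side of some spike. Let $I$ be this side, from a fixed height up to $T_j$.

The leaf $z$ passes within $C\delta$ of the top of $I$. The line field is Lipschitz, so $z$ passes within $Ce^{-h}$ of the point of $I$ of height $h$. Hence the subsegments of $I$ also satisfy \eqref{birk}.

The segment $I$ lies in the union of the sides $I_b^\pm$, so it covers each point of $\tau$ at most twice. Thus $\int_I\theta^+\le\frac2e|\tau|$. By Lemma~\ref{convex}$(iv)$, the negative part $\theta^-\ge0$ satisfies
\[
\int_I\theta^-\le\tfrac4e|\tau|+o(T)\le2k\,|I|
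\]
for large $p$. The function $e^{-\theta^-}$ is at most $1$, and is constant on each of $O(1)$ subsegments of $I$. By \eqref{birk} and Jensen's inequality,
\[
2Z_p\,\mu_p(\varphi)\ge\int_I\varphi\,e^{-\theta^-}=\mu(\varphi)\int_Ie^{-\theta^-}+o(T)\ge e^{-2k}T\mu(\varphi)-o(T).
\]
Since $Z_p\le kT+O(1)$, Theorem~\ref{main} gives
\[
|S|\ge\frac{e^{-2k}}{2k}\,\mu\ge e^{-3k}\mu\ge e^{-36(g-1)}\mu .
\]
The last assertion of the theorem follows by taking $\mu=|S'|$.\qed

\subsection{The example}
Let $n\ge1$ and $g\ge4n+4$. Take $n+2$ annuli, with oriented core curves $\alpha_0,\dots,\alpha_n,\alpha_*$, and one-holed tori $\Sigma_1,\dots,\Sigma_n$. Attach a band for each arrow in
\[
\alpha_{i-1}\to\Sigma_i\to\alpha_i\to\alpha_{i-1}\quad(1\le i\le n),\qquad \alpha_n\to\alpha_*\to\alpha_0 ,
\]
keeping the surface oriented. On each annulus, attach incoming bands on the left and outgoing bands on the right. The result has Euler characteristic $-4n-2$. So we can cap its boundary circles with surfaces of positive genus to obtain a closed surface of genus $g$. Give it a hyperbolic structure $M$ in which the $\Sigma_i$ have geodesic boundary and are isometric.

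A minimal lamination $\kappa$ of irrational slope in a one-holed torus is orientable and uniquely ergodic. Its complement has two spikes, one pointing forward and one backward. Choose the slope so that its convergents $\gamma_\nu\in H_1=\mathbb Z^2$ have denominators $Q_{\nu+1}\ge Q_\nu^3$. Put $x_\nu=\int_{\gamma_\nu}\omega$, so that $x_\nu\asymp Q_\nu$.

Let $\lambda$ consist of the geodesics $\alpha_i$ and $\alpha_*$, a copy of $\kappa$ in each $\Sigma_i$, and one \emph{connecting leaf} for each arrow. This leaf runs through its band. At each end it spirals onto the closed leaf or enters a spike of $\kappa$, in such a way that the orientations agree. The connecting leaves are disjoint, and they are distinct because the caps have positive genus. The arrows form a strongly connected graph, so $\lambda$ is chain recurrent.

\begin{lemma}
For some $N$, the canonical lamination of the identity class is $\lambda$.
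\end{lemma}

\begin{proof}
The complementary regions of $\lambda$ have no closed boundary leaves. They can be cut into ideal triangles by finitely many diagonals joining spikes, and each diagonal can be flipped. So $\lambda$ is the intersection of finitely many maximal laminations.

For a maximal lamination, Thurston \cite[Section 4]{Thu} constructs an $e$-Lipschitz map to a new hyperbolic structure which multiplies length along the leaves by $e$. Compose such maps, one for each of our laminations. We obtain an $L$-Lipschitz map $M\to N$ which stretches $\lambda$ by $L>1$. It is best Lipschitz because $\lambda$ has closed leaves.

A leaf of the canonical lamination is maximally stretched by each factor. Two geodesics stretched by a Lipschitz constant greater than $1$ cannot cross. So this leaf belongs to each of the maximal laminations, and hence to $\lambda$. Conversely, a chain recurrent lamination stretched by a best Lipschitz map lies in the canonical lamination, by \cite[Theorem 8.2]{Thu} and \cite[Lemma 9.3]{GK}.
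\end{proof}

\subsection{Two limits of the tracks}
Each connecting leaf gives a branch of $\tau$ of length $2T+O(1)$. Each closed leaf gives a cycle of bounded length, to which the adjacent connecting branches are joined by directed paths of bounded length.

The image $\tau_\kappa$ of a copy of $\kappa$ is the track of $\kappa$ for heights $T+O(1)$. It has length $2T+O(1)$. It is strongly connected, with one merging and one splitting vertex. So it has one edge from the first vertex to the second, and two edges back. The incoming connecting leaf lies in the forward spike, so it joins $\tau_\kappa$ a bounded distance before the merging vertex. The outgoing one leaves a bounded distance after the splitting vertex.

The two cycles of $\tau_\kappa$ form a basis of $H_1(\Sigma_i)$, whose cone contains the class of the transverse measure of $\kappa$. Their directions tend to this class, by unique ergodicity. So they are Farey neighbors on either side of the slope, that is, $\gamma_\nu$ and $\gamma_{\nu-1}+j\gamma_\nu$, where $j\ge1$ is at most the next partial quotient. The total length lies between the length of the longer cycle and the sum of the two:
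\[
x_{\nu-1}+jx_\nu<|\tau_\kappa|<x_{\nu-1}+(j+1)x_\nu .
\]
These intervals are disjoint, so $|\tau_\kappa|$ determines $\nu$ and $j$. This is the classical three gap theorem. We consider two sequences $p\to\infty$.

\emph{Type I:} $2T=x_\nu^2$. One cycle of $\tau_\kappa$ has length $\sqrt{2T}$.

\emph{Type II:} $2T=\frac32x_\nu$. All three edges have length $\frac23T+O(\sqrt T)$.

For each type define a directed metric graph $\Gamma$. It has vertices $\alpha_i,\alpha_*$ and an edge of length $1$ for each arrow. In type I, $\Sigma_i$ becomes a vertex with a loop of length $1$. In type II it becomes a copy of $\tau_\kappa$ with edges of length $1/3$, entered at the merging vertex and left at the splitting vertex.

In both types $\tau$ has a subgraph of length $O(\sqrt T)$ whose components collapse to give $\Gamma$. An edge $d$ of $\Gamma$ of length $l_d$ corresponds to a branch $b(d)$ of length $2Tl_d+O(\sqrt T)$. Within a collapsed component, every incoming branch is joined to every outgoing one by a directed path. The same description holds for $\tau'$, whose heights differ by $O(\log T)$. The map $\tau'\to\tau$ matches the long branches up to length $O(\sqrt T)$.

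Call a function on $\Gamma$ admissible if its integral over each directed cycle is nonnegative. Let $Z(\Gamma)$ be the minimum of $\int_\Gamma e^\sigma$, attained at $\theta^\Gamma$. Existence, uniqueness and Lemma~\ref{convex}$(ii)$ hold with the same proofs. The two edges at $\alpha_*$ lie on the same cycles, so $\theta^\Gamma$ has the same value $\theta_*$ on both.

\begin{lemma}\label{limit}
A limit measure obtained along a sequence of either type gives $\alpha_*$ the mass $e^{\theta_*}/Z(\Gamma)$.
\end{lemma}

\begin{proof}
The function equal to $2Tl_d\theta^\Gamma_d/l_{b(d)}$ on each $b(d)$, and to zero elsewhere, has nonnegative integral over closed train paths. So it is admissible, and $Z_p\le2TZ(\Gamma)+o(T)$.

The numbers $\theta_{b(d)}$ are bounded, by Lemma~\ref{convex}$(i)$ and $(iv)$. Let $\bar\theta$ be a subsequential limit. Each simple cycle of $\Gamma$ comes from a closed train path in $\tau'$. Its image in $\tau$ crosses the corresponding long branches and has length $O(\sqrt T)$ elsewhere. As $\theta\le\log T+C$, Lemma~\ref{convex}$(iii)$ shows that $\bar\theta$ is admissible.

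Since $\int_\Gamma e^{\bar\theta}\le Z(\Gamma)$, we get $\bar\theta=\theta^\Gamma$. It follows that $Z_p/2T\to Z(\Gamma)$ and that the short branches have $\mu_p$-mass $o(1)$. Each of the two branches at $\alpha_*$ spirals onto it for length $T+O(1)$. The other long branches stay away from it. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
Here all constants are absolute. Let $\Gamma_0$ be $\Gamma$ without the two edges at $\alpha_*$. It is a chain of $n$ identical units joined at cut vertices, so its minimizer $\theta^0$ is found unit by unit. Let $B$ be the union of the edges $\alpha_i\to\alpha_{i-1}$, and let $\Pi$ be the simple directed path from $\alpha_0$ to $\alpha_n$.

In type I a unit consists of two cycles without a common edge, so $\theta^0=0$. In type II, let $z$ be the value on the edge from the merging to the splitting vertex. The best values are then $-z$ on the two edges back, and $-z/9$ on the three edges of length $1$. So $z$ minimizes
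\[
3e^{-z/9}+\tfrac23e^{-z}+\tfrac13e^z .
\]
The derivative at $0$ is negative, so $z>0$. In both types we have
\[
\int_\Pi\theta^0=n\epsilon=-\int_B\theta^0,
\]
with $\epsilon=0$ in type I and $\epsilon=z/9>0$ in type II.

The only simple cycle through $\alpha_*$ is $\Pi$ followed by the two edges at $\alpha_*$. This has two consequences. First,
\[
\theta_*=-\frac12\int_\Pi\theta^\Gamma .
\]
Second, $\theta^0$ extended by zero is admissible, so $Z(\Gamma)\le Z(\Gamma_0)+2$. By Lemma~\ref{convex}$(ii)$ for $\Gamma_0$,
\[
\int_{\Gamma_0}\big(e^{\theta^\Gamma/2}-e^{\theta^0/2}\big)^2\le2 .
\]
Use $x\le2(e^{x/2}-1)$ and Cauchy--Schwarz. They show that $\theta^\Gamma-\theta^0$ has integral at most $C\sqrt n$ over any union of edges of $\Gamma_0$.

In type I, apply this to $\Pi$. It gives $\theta_*\ge-C\sqrt n$. In type II, apply it to $B$. Since $\Pi\cup B$ is a closed directed path,
\[
\int_\Pi\theta^\Gamma\ge-\int_B\theta^\Gamma\ge n\epsilon-C\sqrt n .
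\]
So $\theta_*\le-n\epsilon/2+C\sqrt n$. In both types $3n\le Z(\Gamma)\le4n+2$, the lower bound coming from Jensen's inequality on one cycle in each unit.

Let $|S|$ and $|S'|$ be limit measures along sequences of types I and II. By Lemma~\ref{limit},
\[
|S|(\alpha_*)\ge\tfrac12\,e^{n\epsilon/2-C\sqrt n}\,|S'|(\alpha_*)>0 .
\]
Taking $n=\lfloor g/4\rfloor-1$ proves the theorem.\qed

\end{document}
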